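\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}

\newcommand{\ue}{\mathbf{u}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ph}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\rb}{\bar\varrho}
\newcommand{\intD}{\int_D}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On Taylor vortices in compressible flow\\ at arbitrary Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of steady Taylor vortices in a viscous isentropic gas between two rotating cylinders, with no restriction on the Mach number. Suppose that the circular Couette flow contains no vacuum and violates Rayleigh's criterion. Then for every sufficiently large Reynolds number there are uncountably many other axisymmetric, axially periodic weak solutions with the same boundary values and mean density. We also obtain global branches of such solutions bifurcating from the Couette flow. The proof computes the Leray-Schauder degree of an approximate system uniformly in the approximation parameter.
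\end{abstract}

\section{Introduction}
We study steady motion of a gas in the gap $\{a<r<b\}\subset\mathbb R^3$ between two coaxial cylinders, where $0<a<b$ and $(r,\theta,z)$ are cylindrical coordinates. In dimensionless form, the density $\varrho$ and the velocity $\ue$ obey
\begin{equation}
\dv(\varrho\ue)=0,\qquad \lambda\big(\dv(\varrho\ue\otimes\ue)+\nabla p(\varrho)\big)=\Delta\ue+\beta\nabla\dv\ue .
\label{ns}
\end{equation}
Here $\lambda>0$ is the Reynolds number, $\beta\ge0$ is determined by the ratio of the viscosities, and $p(\varrho)=\kappa\varrho^\gamma$ with $\kappa>0$, $\gamma>1$. The gas adheres to the cylinders, which rotate with angular velocities $\omega_a$, $\omega_b$:
\begin{equation}
\ue=a\omega_a\ee_\theta\quad\text{for } r=a,\qquad \ue=b\omega_b\ee_\theta\quad\text{for } r=b.
\label{bc}
\end{equation}

For every $\lambda$ this problem is solved by the Couette flow $(\rb,\bar\ue)$, given by
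\begin{equation}
\bar\ue=r\omega(r)\ee_\theta,\qquad \omega(r)=A+\frac B{r^2},\qquad H:=\frac{\kappa\gamma}{\gamma-1}\rb^{\,\gamma-1},\qquad H'(r)=r\omega(r)^2 ,
\label{couette}
\end{equation}
with $A$, $B$ fixed by \eqref{bc}. Throughout the paper we assume that
\begin{equation}
\rb(a)>0,\qquad \omega_a>0,\qquad b^2\omega_b<a^2\omega_a .
\label{hyp}
\end{equation}
The first condition says that the Couette flow has no vacuum. The other two say that it violates Rayleigh's stability criterion, and they give $A<0<B$. They hold, for instance, when only the inner cylinder rotates. The Mach number $a\omega_a/\sqrt{p'(\rb(a))}$ may take any positive value. Taylor's problem is to show that for large $\lambda$ there are further steady solutions, which are axisymmetric and periodic in $z$.

\subsection{Discussion of the theory}
For an incompressible fluid the vortices were observed by Taylor \cite{taylor}. Their existence was proved by Velte \cite{velte} and Iudovich \cite{iud}, who used the Leray-Schauder degree; see also \cite{ks,ci}. The theorem of Rabinowitz \cite{rab} makes the bifurcating branches global.

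These arguments do not apply directly to a gas. The continuity equation gains no regularity for the density, so \eqref{ns} is not a compact perturbation of an elliptic system. The known bifurcation results are local. They include those of Nishida, Padula and Teramoto \cite{npt} on heat convection and of Kagei and Nishida \cite{kn} on Poiseuille flow. For Taylor's problem, Kagei and Teramoto \cite{kt} (see also \cite{kagei}) proved that small vortices bifurcate from the Couette flow when the Mach number is sufficiently small. This is the closest earlier result. At finite Mach number the instability and the vortices have been studied numerically, for heat conducting gases, e.\,g.\ in \cite{mf,aa}. We know of no existence proof outside the nearly incompressible regime, and of no global bifurcation theorem for \eqref{ns}.

On the other hand, steady weak solutions for large forces have been available since the work of Lions \cite{lions}, see also \cite{nstr}. That theory produces one solution, and here one solution is known in advance. To find a second one, we must keep the approximate solutions at a positive distance from the Couette flow. This has to be done in a class where the density is not known to be bounded from above or below.

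We use Lions's effective viscous flux to obtain compactness. The skew-symmetric form of the approximate convective term, and the use of a cut-off which is inactive in the limit, are as in Mucha and Pokorn\'y \cite{mp} and {\L}asica \cite{lasica}. Our uniform pressure bound follows the two-dimensional estimate in \cite{lasica}.

\subsection{Statement of results}
For a wave number $k>0$ let $D$ be the gap with $z\in\mathbb R/\frac{2\pi}k\mathbb Z$. A function or vector field on $D$ is called \emph{symmetric} if it is invariant under rotations about the axis and under the reflection $z\mapsto-z$. All unknowns are symmetric, and function spaces on $D$ consist of symmetric elements. Since $a>0$, the Sobolev inequalities are those of dimension two. In particular $H^1(D)$ embeds compactly in every $L^q(D)$, $q<\infty$. We write $\|\cdot\|_q$ for the norm of $L^q$ and $\|\cdot\|_{-1}$ for that of $H^{-1}$. By averaging, a symmetric equation holds for all smooth test functions once it holds for symmetric ones.

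\begin{defn}
A weak solution with wave number $k$ is a symmetric pair $(\varrho,\ue)$ such that
$$0\le\varrho\in L^{2\gamma}(D),\qquad \intD\varrho=\intD\rb,\qquad \ue-\bar\ue\in H^1_0(D),$$
$\intD\varrho\ue\cdot\nabla\zeta=0$ for all $\zeta\in C^\infty(\overline D)$, and the momentum equation in \eqref{ns} holds in distributions. It is called a Taylor vortex flow if $\ue$ is not independent of $z$.
\end{defn}

We shall see that every weak solution other than the Couette flow is a Taylor vortex flow. Put
$$W=\rb^{\,2}\omega,\qquad W_*=\max_{[a,b]}W>0 .$$

\begin{thm}\label{main}
Let $0<a<b$, $\gamma>1$, $\kappa>0$, $\beta\ge0$, and assume \eqref{hyp}. There are $\lambda_*,c_*>0$ with the following property. For every $\lambda\ge\lambda_*$ there is an interval $I_\lambda$ of length at least $c_*$ such that a Taylor vortex flow exists for each wave number $k\in I_\lambda$. These wave numbers satisfy
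$$k=(4|A|W_*)^{1/4}\lambda^{1/2}\big(1+O(\lambda^{-1/3})\big).$$
\end{thm}

A flow that depends on $z$ has only countably many periods, so there are uncountably many Taylor vortex flows for each $\lambda\ge\lambda_*$. Also, if $L>2\pi/c_*$, then $I_\lambda$ contains a multiple of $2\pi/L$. Hence the problem with any prescribed axial period $L>2\pi/c_*$ has more than one solution for all $\lambda\ge\lambda_*$.

Theorem \ref{main} rests on a criterion valid for all $\lambda$ and $k$. To state it, we write
$$\ue=\bar\ue+\ve+\frac gr\,\ee_\theta,\qquad \ve=v_r\ee_r+v_z\ee_z,\qquad w=(\ve,g),$$
and set
$$\mathcal Lw=\Big(-\Delta\ve-\beta\nabla\dv\ve,\ -\Delta g+\frac2r\partial_rg\Big),\qquad Q_0w=\Big(\frac{2\omega}r\,g\,\ee_r,\ -2Arv_r\Big).$$
The vector component of such a pair will always have zero azimuthal part. For $w\in H^1_0$ we have $\langle\mathcal Lw,w\rangle=\|\nabla w\|_2^2+\beta\|\dv\ve\|_2^2$. Let $V=\{w\in H^1_0:\dv(\rb\ve)=0\}$, and define a compact operator $K$ on $L^2$ by
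\begin{equation}
Kw\in V,\qquad \langle\mathcal LKw,\phi\rangle=\intD\rb\,Q_0w\cdot\phi\quad\text{for all }\phi\in V.
\label{defK}
\end{equation}
We call $\lambda$ \emph{neutral} if $I-\lambda K$ is not invertible. For fixed $k$, neutral values have no finite accumulation point.

If $T$ is compact and $I-T$ is invertible, let $\ind(I-T)=(-1)^n$, where $n$ is the total algebraic multiplicity of the real eigenvalues of $T$ greater than $1$. This is the Leray-Schauder index. It is multiplicative and invariant under homotopy within this class \cite{deim}. For $\lambda$ not neutral we put $i(\lambda,k)=\ind(I-\lambda K)$.

For fixed $k$, let $\mathcal S$ be the closure in $Z=(0,\infty)\times L^1\times L^2$ of the set of triples $(\lambda,\varrho,w)$ that correspond to Taylor vortex flows.

\begin{thm}\label{crit}
Let $k>0$.
\begin{enumerate}
\item[(i)] If $\lambda$ is not neutral and $i(\lambda,k)=-1$, then a Taylor vortex flow with wave number $k$ exists.
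\item[(ii)] If $i(\cdot,k)$ changes sign at $\lambda_0$, then $(\lambda_0,\rb,0)\in\mathcal S$. The connected component of $\mathcal S$ through this point either reaches every Reynolds number $\lambda>\lambda_0$, or contains a point $(\lambda_1,\rb,0)$ with a neutral $\lambda_1\ne\lambda_0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{short}
There are $\alpha\in\{\frac23,1\}$, $0<E'<E''$ and $k_0$ such that for $k\ge k_0$
$$i(\lambda,k)=\begin{cases}\phantom{-}1&\text{if }\ 4|A|W_*\lambda^2\le k^4,\\ -1&\text{if }\ k^4+E'k^{4-\alpha}\le4|A|W_*\lambda^2\le k^4+E''k^{4-\alpha},\end{cases}$$
and none of these values of $\lambda$ is neutral.
\end{thm}

Thus for every $k\ge k_0$ a global branch as in Theorem \ref{crit}(ii) bifurcates at some $\lambda_0=(4|A|W_*)^{-1/2}k^2(1+O(k^{-2/3}))$. We do not claim that $\lambda_*$ is the first Reynolds number at which vortices appear, nor that the vortex flows are smooth or free of vacuum.

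The next subsection collects the basic identities for weak solutions. In section 2 we introduce an approximate system which has the Couette flow as an exact solution, and compute its degree. In section 3 we remove the approximation and prove Theorem \ref{crit}. Section 4 treats the linear problem and contains the proofs of Theorems \ref{short} and \ref{main}.

\subsection{A priori estimates}
Until the end of section 3 the wave number is fixed. The letter $C$ denotes constants that may depend on $k$, on the Couette flow, on $\beta$, $\gamma$, $\kappa$ and on an upper bound for $\lambda$.

Let $\Gamma_*=\max_{[a,b]}r^2|\omega|$. Fix a smooth bounded function $\chi$ with $\chi(s)=s$ for $|s|\le2\Gamma_*$, and set
$$F(r,g)=\frac{2\omega\chi(g)}r+\frac{\chi(g)^2}{r^3},\qquad Q(w)=\big(F(r,g)\ee_r,\,-2Arv_r\big).$$
Then
\begin{equation}
|F|\le C,\qquad |Q(w)|\le C|w|,\qquad |Q(w)-Q_0w|\le C|w|^2 .
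\label{Qb}
\end{equation}
Consider the system
\begin{equation}
\dv(\varrho\ve)=0,\qquad \mathcal Lw+\lambda\dv(\varrho\ve\otimes w)+\lambda\big(\nabla p(\varrho)-\varrho\nabla H,\,0\big)=\lambda\varrho\,Q(w),
\label{red}
\end{equation}
where $\dv(\varrho\ve\otimes w)$ has components $\dv(\varrho\ve\,w_i)$, and $w_i$ runs over $g$ and the Cartesian components of $\ve$. With $\chi(g)$ replaced by $g$, this is \eqref{ns} written in the variables $(\varrho,w)$. We understand \eqref{red} in the class of Definition 1.1. We need the following form of the renormalisation theorem \cite{dpl}, see also \cite{lions,nstr}.

\begin{thm}[DiPerna-Lions]
Let $0\le\varrho\in L^2(D)$ and $\ve\in H^1_0(D)$ satisfy $\intD\varrho\ve\cdot\nabla\zeta=0$ for all $\zeta\in C^\infty(\overline D)$. If $\Theta\in C^1([0,\infty))$ has bounded derivative, then the extensions of $\varrho$, $\ve$ by zero satisfy
$$\dv(\Theta(\varrho)\ve)+(\varrho\Theta'(\varrho)-\Theta(\varrho))\dv\ve=0 .$$
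\end{thm}

Taking $\Theta(\varrho)=\varrho\int_0^\varrho f(s)s^{-2}\dd s$ gives $\intD f(\varrho)\dv\ve=0$ for $f\in C_c((0,\infty))$. If $\varrho\in L^{2\gamma}$, dominated convergence then yields
\begin{equation}
\intD\varrho\dv\ve=0,\qquad \intD p(\varrho)\dv\ve=0 .
\label{ren}
\end{equation}

\begin{prop}\label{basic}
The solutions of \eqref{red} are exactly the weak solutions. They satisfy
\begin{equation}
\|\nabla\ve\|_2^2+\beta\|\dv\ve\|_2^2=\lambda\intD\varrho Fv_r,\qquad \|\nabla g\|_2^2=-2A\lambda\intD\varrho\,rv_rg .
\label{en0}
\end{equation}
If $w$ is independent of $z$, then $w=0$.
\end{prop}

\begin{proof}
We have $\varrho\ve,\ \varrho\ve\otimes w\in L^s$ for some $s>2$. So the continuity equation may be tested with functions in $W^{1,s'}$, and the second equation with elements of $H^1_0$.

With or without the cut-off, $\Gamma=ru_\theta=Ar^2+B+g$ solves
$$-\Delta\Gamma+\frac2r\partial_r\Gamma+\lambda\dv(\varrho\ve\Gamma)=0 .$$
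We apply the usual maximum principle for the swirl, testing with $T(\Gamma)$, where $T(s)=\min\{(s-\Gamma_*)_+,1\}$. The second term integrates to zero because the volume element is $r\dd r\dd\theta\dd z$. The third vanishes by the continuity equation, since $\Gamma\nabla T(\Gamma)$ is the gradient of an $H^1$ function. Thus $T(\Gamma)=0$. The same holds for $-\Gamma$, so $|g|\le2\Gamma_*$ and the cut-off is inactive.

Identities \eqref{en0} follow by testing with $(\ve,0)$ and $(0,g)$, using \eqref{ren} and the continuity equation tested with $H$, $|\ve|^2$ and $g^2$. Finally, let $w$ be independent of $z$. Testing the continuity equation with functions of $r$ gives $v_r\int\varrho\dd z=0$. As $\varrho\ge0$, we get $\varrho v_r=0$ a.\,e., and \eqref{en0} gives $w=0$.
\end{proof}

The pressure is estimated with a standard consequence of the existence of the Bogovskii operator (see \cite{nstr}).

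\begin{thm}[Ne\v cas inequality]\label{necas}
If $f\in L^2(D)$ has mean value zero, then $\|f\|_2\le C\|\nabla f\|_{-1}$.
\end{thm}

It implies that the balance between pressure and centrifugal force determines the density in a Lipschitz way. No smallness is needed.

\begin{lem}\label{hydro}
If $0\le\varrho\in L^{2\gamma}(D)$ and $\intD\varrho=\intD\rb$, then
$$\|\varrho-\rb\|_2+\|p(\varrho)-p(\rb)\|_2\le C\|\nabla p(\varrho)-\varrho\nabla H\|_{-1}.$$
\end{lem}

\begin{proof}
Write $\varrho-\rb=m\,(p(\varrho)-p(\rb))$, with $m=1/p'(\rb)$ where $\varrho=\rb$. Since $\rb\ge\rb(a)>0$ and $p$ is convex,
\begin{equation}
C^{-1}(1+\varrho)^{1-\gamma}\le m\le C .
\label{mb}
\end{equation}
So it suffices to bound the pressure. Suppose that the bound fails along a sequence $\varrho_n$, and let $\pi_n$ be $p(\varrho_n)-p(\rb)$ normalised in $L^2$. Since $\nabla p(\rb)=\rb\nabla H$,
$$\nabla\pi_n-m_n\pi_n\nabla H\to0\ \text{ in }H^{-1},\qquad \intD m_n\pi_n=0 .$$
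Hence $\nabla\pi_n$ is precompact in $H^{-1}$. By Theorem \ref{necas}, along a subsequence $\pi_n\to\pi$ in $L^2$, and $m_n\to m$ weakly-$*$ in $L^\infty$. Then $\|\pi\|_2=1$, $\nabla\pi=m\pi\nabla H$ and $\intD m\pi=0$.

It follows that $\pi$ depends only on $r$ and $|\pi'|\le C|\pi|$, so $\pi$ has no zeros. Moreover $m>0$ a.\,e. Indeed, if $|\Sigma|>0$, then $\varrho_n\le2|\Sigma|^{-1}\intD\rb$ on at least half of $\Sigma$, and \eqref{mb} gives $\int_\Sigma m>0$. This contradicts $\intD m\pi=0$.
\end{proof}

In particular, a weak solution with $w=0$ is the Couette flow. By Proposition \ref{basic}, all other weak solutions are Taylor vortex flows.

\section{Approximation}
We regularise the continuity equation in terms of the deviation $\eta$ of the enthalpy from $H$. Let
$$R(s)=\Big(\frac{\gamma-1}{\kappa\gamma}\,s_+\Big)^{1/(\gamma-1)},\qquad \varrho=R(H+\eta).$$
For $\eta\in H^1$ the density is non-negative and belongs to every $L^q$, $q<\infty$. Since $(p\circ R)'=R$,
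\begin{equation}
\nabla p(\varrho)-\varrho\nabla H=\varrho\nabla\eta .
\label{chain}
\end{equation}
For $0<\varepsilon\le1$ and $0\le t\le1$ we seek $(w,\eta)\in X=H^1_0\times H^1$ such that
\begin{equation}
\mathcal Lw+\lambda\mathcal N+\lambda\big(\nabla p(\varrho)-\varrho\nabla H,\,0\big)=t\lambda\varrho\,Q(w),\qquad \mathcal N=\tfrac12\dv(\varrho\ve\otimes w)+\tfrac12\varrho\ve\cdot\nabla w,
\label{ap1}
\end{equation}
\begin{equation}
\varepsilon\intD\nabla\eta\cdot\nabla\zeta-\intD\varrho\ve\cdot\nabla\zeta+\intD(\varrho-\rb)\intD\zeta=0\qquad\text{for all }\zeta\in H^1 .
\label{ap2}
\end{equation}
The Couette flow corresponds to the \emph{trivial} solution $(w,\eta)=0$.

Taking $\zeta=1$ shows that $\intD\varrho=\intD\rb$. Put $\bxi=\sqrt\varepsilon\,\nabla\eta$, so that $\dv(\varrho\ve)=\sqrt\varepsilon\dv\bxi$. Testing \eqref{ap1} with $(\ve,0)$ and $(0,g)$, and using \eqref{chain} and \eqref{ap2} with $\zeta=\eta$, we get
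\begin{equation}
\|\nabla\ve\|_2^2+\beta\|\dv\ve\|_2^2+\lambda\|\bxi\|_2^2=t\lambda\intD\varrho Fv_r,\qquad \|\nabla g\|_2^2=-2At\lambda\intD\varrho\,rv_rg .
\label{en}
\end{equation}

By a solution with $\varepsilon=0$ we mean a weak solution, with $t=1$ and $\bxi=0$. It also satisfies \eqref{ap1} and \eqref{en}. For every $\varepsilon\ge0$, Lemma \ref{hydro} shows that a solution with $w=0$ is trivial.

\subsection{Estimates independent of $\varepsilon$}
\begin{prop}\label{unif}
Let $\Lambda>0$. All solutions with $0\le\varepsilon\le1$, $0\le t\le1$ and $0<\lambda\le\Lambda$ satisfy
$$\|\nabla w\|_2+\|p(\varrho)\|_2+\|\bxi\|_2\le C .$$
For sufficiently small $\lambda$ they are trivial. For fixed $\varepsilon>0$ they are bounded in $X$.
\end{prop}

\begin{proof}
Let $\Pi=1+\|p(\varrho)\|_2$, so that $\|\varrho\|_{2\gamma}\le C\Pi^{1/\gamma}$. Fix $\delta>0$ with $1/\gamma+2\delta<1$. The mass is prescribed, so interpolation between $L^1$ and $L^{2\gamma}$ gives
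$$\|p(\varrho)\|_1\le C\Pi^{(2\gamma-2)/(2\gamma-1)},\qquad \|\varrho\|_s\le C\Pi^\delta\quad\text{for some }s>1 .$$
As $F$ is bounded, \eqref{en} and the Sobolev inequality imply
$$\|\nabla\ve\|_2\le C\lambda\Pi^\delta,\qquad \|\bxi\|_2\le C\Pi^\delta,\qquad \|\nabla g\|_2\le C\Pi^{2\delta}.$$
Since $2\gamma>2$, the first component of \eqref{ap1} gives
$$\|\nabla p(\varrho)\|_{-1}\le C\lambda^{-1}\|\nabla\ve\|_2+C\|\varrho\|_{2\gamma}\big(1+\|\nabla\ve\|_2^2\big)\le C\Pi^{1/\gamma+2\delta}.$$
By Theorem \ref{necas}, $\Pi\le C\Pi^\vartheta$ with $\vartheta<1$, which proves the estimate.

Next, \eqref{en}, \eqref{Qb} and the two-dimensional Ladyzhenskaya inequality yield
\begin{equation}
\|\nabla w\|_2^2+\lambda\|\bxi\|_2^2\le C\lambda\|\varrho\|_2\|w\|_4^2\le C\lambda\|w\|_2\|\nabla w\|_2 .
\label{gard}
\end{equation}
By the Poincar\'e inequality, $w=0$ if $\lambda$ is small.

For fixed $\varepsilon>0$ it remains to bound the mean value $\eta_0$ of $\eta$. The functions $\eta-\eta_0$ are bounded in every $L^q$, $q<\infty$. If $\eta_0\to+\infty$ along a sequence, then $\intD\varrho\to\infty$. If $\eta_0\to-\infty$, then $\varrho\to0$ in measure while staying bounded in $L^2$, so $\intD\varrho\to0$. Both contradict the mass constraint.
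\end{proof}

The next proposition separates non-trivial solutions from the Couette flow, uniformly in $\varepsilon$.

\begin{prop}\label{isol}
Let $(\varrho_n,w_n)$ be non-trivial solutions with $t=1$, $0\le\varepsilon_n\to0$ and $\lambda_n\to\lambda>0$. If $\|w_n\|_2\to0$, then $\lambda$ is neutral.
\end{prop}

\begin{proof}
Let $d_n=\|\nabla w_n\|_2>0$. By \eqref{gard}, $d_n\le C\|w_n\|_2\to0$ and $\|\bxi_n\|_2\le Cd_n$. So a subsequence of $w_n/d_n$ converges, weakly in $H^1_0$ and strongly in every $L^q$, $q<\infty$, to some $w\ne0$.

By Proposition \ref{unif}, $\|\mathcal N_n\|_{-1}=O(d_n^2)$ and $\|\varrho_nQ(w_n)\|_{-1}=O(d_n)$. Hence \eqref{ap1} and Lemma \ref{hydro} give
\begin{equation}
\|\varrho_n-\rb\|_2+\|p(\varrho_n)-p(\rb)\|_2=O(d_n).
\label{close}
\end{equation}
Dividing $\dv(\varrho_n\ve_n)=\sqrt{\varepsilon_n}\dv\bxi_n$ by $d_n$ and passing to the limit, we find that $w\in V$.

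Now let $\phi=(\ph,\psi)\in V$. Then $\dv\ph=-\ph\cdot\nabla\rb/\rb\in L^4$ and $\ph\cdot\nabla H=-p'(\rb)\dv\ph$. Therefore
$$\langle\nabla p(\varrho_n)-\varrho_n\nabla H,\ph\rangle=-\intD\big[p(\varrho_n)-p(\rb)-p'(\rb)(\varrho_n-\rb)\big]\dv\ph .$$
As a function of $p(\varrho_n)-p(\rb)$, the bracket vanishes to second order at $0$ and grows at most linearly. It is thus bounded by $C|p(\varrho_n)-p(\rb)|^{3/2}$, and by \eqref{close} the integral is $O(d_n^{3/2})$. We test \eqref{ap1} with $\phi$, divide by $d_n$ and use \eqref{Qb}. In the limit, $\langle\mathcal Lw,\phi\rangle=\lambda\intD\rb\,Q_0w\cdot\phi$, that is, $w=\lambda Kw$.
\end{proof}

\subsection{Degree of the approximate system}
Fix $\varepsilon>0$. Let $\mathcal J(w,\eta)=(\mathcal Lw,\eta-\varepsilon\Delta\eta)$, with the Neumann condition for $\eta$. By the Lax-Milgram lemma, $\mathcal J\colon X\to X^*$ is an isomorphism. Applying $\mathcal J^{-1}$, we write (\ref{ap1}, \ref{ap2}) as
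$$(w,\eta)=\mathcal T_{\lambda,t}(w,\eta).$$
The map $\mathcal T$ is continuous and compact, jointly in $(\lambda,t,w,\eta)$. Indeed, along a weakly convergent sequence in $X$, the functions $w$, $\eta$, $\varrho$, $p(\varrho)$ converge in every $L^q$, $q<\infty$. The term $\varrho\ve\cdot\nabla w$ converges weakly in $L^{3/2}$, hence strongly in $H^{-1}$.

\begin{prop}\label{degree}
The degree of $I-\mathcal T_{\lambda,1}$ on large balls of $X$ equals $1$. If $\lambda$ is not neutral, then for all sufficiently small $\varepsilon$ the trivial fixed point of $\mathcal T_{\lambda,1}$ is isolated and has index $i(\lambda,k)$.
\end{prop}

\begin{proof}
Let $\sigma=R'(H)>0$. As $H$ is bounded away from $0$, we have
$$|\varrho-\rb-\sigma\eta|+|p(\varrho)-p(\rb)-\rb\eta|\le C(|\eta|^2+|\eta|^N)$$
for some $N\ge2$. So $\mathcal T_{\lambda,t}$ is Fr\'echet differentiable at $0$, and $I-\mathcal T_{\lambda,t}'(0)=\mathcal J^{-1}(\mathcal A-t\lambda\mathcal B)$, where
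$$\mathcal A(w,\eta)=\Big(\mathcal Lw+\lambda(\rb\nabla\eta,0),\ -\varepsilon\Delta\eta+\dv(\rb\ve)+\intD\sigma\eta\Big),\qquad \mathcal B(w,\eta)=(\rb\,Q_0w,\,0).$$
Both $\mathcal A-\mathcal J$ and $\mathcal B$ are compact.

The operator $\mathcal A$ is injective for any positive weight $\sigma$. Indeed, if $\mathcal A(w,\eta)=0$, testing the second component with $1$ gives $\intD\sigma\eta=0$. Testing with $(w,\lambda\eta)$ then gives $w=0$ and $\nabla\eta=0$, so $\eta=0$. We may therefore deform $\sigma$ to $1$. For $\sigma=1$, both $\mathcal A(w,\eta)$ and $\mathcal J(w,\eta)$ have positive pairing with $(w,\lambda\eta)\neq0$, so all convex combinations of $\mathcal A$ and $\mathcal J$ are injective. Hence $\ind(\mathcal J^{-1}\mathcal A)=1$.

For $t=0$, \eqref{en} shows that the trivial solution is the only one. Its index is $1$, and the first assertion follows by homotopy in $t$ and Proposition \ref{unif}.

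For $t=1$ we factor
$$I-\mathcal T_{\lambda,1}'(0)=(\mathcal J^{-1}\mathcal A)(I-\lambda\mathcal A^{-1}\mathcal B).$$
For $w\in L^2$ write $\mathcal A^{-1}(\rb\,Q_0w,0)=(K_\varepsilon w,\eta)$. Since $\mathcal B$ does not involve $\eta$, the operators $\mathcal A^{-1}\mathcal B$ on $X$ and $K_\varepsilon$ on $L^2$ have the same non-zero eigenvalues, with the same algebraic multiplicities. It remains to show that $K_\varepsilon\to K$ in operator norm.

Let $\varepsilon_n\to0$ and $w_n\rightharpoonup w$ in $L^2$. Testing as above gives $\intD\sigma\eta_n=0$ and
$$\|\nabla K_{\varepsilon_n}w_n\|_2^2+\lambda\varepsilon_n\|\nabla\eta_n\|_2^2\le C\|w_n\|_2^2 .$$
So $\varepsilon_n\nabla\eta_n\to0$, and every weak $H^1$ limit of $K_{\varepsilon_n}w_n$ lies in $V$. The term $\rb\nabla\eta_n$ vanishes on $V$, so that limit is $Kw$. Thus $K_{\varepsilon_n}w_n-Kw_n\to0$ in $L^2$, which proves the norm convergence.
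\end{proof}

\section{Passage to the limit}
\begin{prop}\label{comp}
Let $(\varrho_n,w_n)$ be solutions with $t=1$, $0\le\varepsilon_n\to0$ and $\lambda_n\to\lambda>0$. Then a subsequence converges in $L^1\times L^2$ to a weak solution with Reynolds number $\lambda$.
\end{prop}

\begin{proof}
By Proposition \ref{unif} we may assume that $\varrho_n\rightharpoonup\varrho$ in $L^{2\gamma}$, $p(\varrho_n)\rightharpoonup\tilde p$ in $L^2$ and $w_n\rightharpoonup w$ in $H^1_0$. Then $w_n\to w$ in every $L^q$, $q<\infty$. The mass constraint and the continuity equation hold in the limit, so $\intD\varrho\dv\ve=0$ by \eqref{ren}.

We first show that
\begin{equation}
\limsup_{n\to\infty}\intD\varrho_n\dv\ve_n\le0 .
\label{ls}
\end{equation}
If $\varepsilon_n=0$, the integral vanishes. Otherwise fix $s>0$ and take $\zeta=\log\max\{\varrho_n,s\}$ in \eqref{ap2}. We have $\zeta=l_s(H+\eta_n)$ with $l_s$ non-decreasing and Lipschitz, and $\varrho_n\nabla\zeta=\nabla(\varrho_n-s)_+$. Hence
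$$\intD(\varrho_n-s)_+\dv\ve_n=-\varepsilon_n\intD l_s'(H+\eta_n)\,\nabla\eta_n\cdot(\nabla\eta_n+\nabla H)\le C(s)\,\varepsilon_n .$$
Since $|\varrho_n-(\varrho_n-s)_+|\le s$, we obtain \eqref{ls} by letting $n\to\infty$ and then $s\to0$.

Next, we have
\begin{equation}
\mathcal N_n=\varrho_n\ve_n\cdot\nabla w_n+\mathcal E_n=\dv(\varrho_n\ve_n\otimes w_n)-\mathcal E_n,\qquad \mathcal E_n=\tfrac12\sqrt{\varepsilon_n}\big(\dv(\bxi_n\otimes w_n)-\bxi_n\cdot\nabla w_n\big).
\label{conv}
\end{equation}
Let $G_n=\lambda_np(\varrho_n)-(1+\beta)\dv\ve_n$ be the effective viscous flux. The divergence of the first component of \eqref{ap1} reads
$$\Delta G_n=\dv\mathbf f_n-\tfrac12\lambda_n\sqrt{\varepsilon_n}\,\dv\dv(\bxi_n\otimes\ve_n),$$
with $\mathbf f_n$ bounded in $L^1$ and $\bxi_n\otimes\ve_n$ bounded in $L^{3/2}$. So $\Delta G_n$ is precompact in $W^{-2,q}_{\rm loc}$ for $1<q<\frac32$. As $G_n$ is bounded in $L^2(D)$, interior elliptic estimates show that it is precompact in $L^q_{\rm loc}$ for these $q$. Therefore
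$$G_n\to G=\lambda\tilde p-(1+\beta)\dv\ve\qquad\text{in }L^q(D)\text{ for all }q<2 .$$
Since $2\gamma>2$, this gives $\intD G_n\varrho_n\to\intD G\varrho=\lambda\intD\tilde p\varrho$. Together with \eqref{ls} we get $\limsup\intD p(\varrho_n)\varrho_n\le\intD\tilde p\varrho$. Consequently
$$\limsup_{n\to\infty}\ \kappa\intD|\varrho_n-\varrho|^{\gamma+1}\le\limsup_{n\to\infty}\intD\big(p(\varrho_n)-p(\varrho)\big)(\varrho_n-\varrho)\le0 .$$
Thus $\varrho_n\to\varrho$ in $L^{\gamma+1}$ and $\tilde p=p(\varrho)$. As $\mathcal E_n\to0$ in distributions, the second form of $\mathcal N_n$ in \eqref{conv} shows that $(\varrho,w)$ solves \eqref{red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(i)]
By Proposition \ref{isol} there is $\delta>0$ such that, for all small $\varepsilon$, every non-trivial fixed point of $\mathcal T_{\lambda,1}$ has $\|w\|_2\ge\delta$. Such a fixed point exists by Proposition \ref{degree}, because the total degree is $1$ and the trivial fixed point has index $-1$. Letting $\varepsilon\to0$, Proposition \ref{comp} gives a weak solution with $\|w\|_2\ge\delta$. By Proposition \ref{basic} it is a Taylor vortex flow.
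\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}(ii)]
We adapt the argument of Rabinowitz \cite{rab}. Let $\mathcal S'=\mathcal S\cup\{(\lambda_0,\rb,0)\}$, and let $\mathcal C$ be the component of $(\lambda_0,\rb,0)$ in $\mathcal S'$. By Propositions \ref{unif} and \ref{comp}, $\mathcal S'\cap\{\lambda\le\Lambda\}$ is compact for each $\Lambda$. By Proposition \ref{isol}, the trivial points of $\mathcal S'$ have neutral $\lambda$. It suffices to show that $\mathcal C$ is unbounded in $\lambda$ or contains a second trivial point. Then $(\lambda_0,\rb,0)$ is not isolated in $\mathcal S'$, so $\mathcal S'=\mathcal S$.

Suppose that neither holds. In a compact metric space, a component is the intersection of the relatively open and closed sets containing it. Taking a small neighbourhood of a suitable such set, we find an open set $\mathcal O\subset Z$ containing $\mathcal C$ with the following properties: $\lambda$ is bounded away from $0$ and $\infty$ on $\mathcal O$; $\partial\mathcal O\cap\mathcal S'=\emptyset$; and $\overline{\mathcal O}$ contains no trivial point with neutral $\lambda\ne\lambda_0$. Choose $\lambda_-<\lambda_0<\lambda_+$ so that $(\lambda,\rb,0)\in\mathcal O$ for all $\lambda\in[\lambda_-,\lambda_+]$.

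We claim that there is $\delta>0$ such that for all small $\varepsilon$ no non-trivial approximate solution with $t=1$ lies in
$$\partial\mathcal O\qquad\text{or in}\qquad \overline{\mathcal O}\cap\{\lambda\notin(\lambda_-,\lambda_+),\ \|w\|_2\le\delta\}.$$
Otherwise we take $\varepsilon_n,\delta_n\to0$ and pass to the limit by Proposition \ref{comp}. In either case the limit is a trivial point of $\overline{\mathcal O}$ with $\lambda\ne\lambda_0$. This $\lambda$ is neutral by Proposition \ref{isol}, contrary to the choice of $\mathcal O$.

Fix such an $\varepsilon$, small enough for Proposition \ref{degree} to apply at $\lambda_\pm$. Let $\mathcal O_\lambda$ be the set of $(w,\eta)$ with $(\lambda,R(H+\eta),w)\in\mathcal O$, intersected with a large open ball of $X$ that contains all the relevant solutions. By the claim and the homotopy invariance of the degree,
$$\deg\big(I-\mathcal T_{\lambda,1},\ \mathcal O_\lambda\cap\{\|w\|_2>\delta\}\big)$$
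is constant for $\lambda\le\lambda_-$ and for $\lambda\ge\lambda_+$. It is zero there, because $\mathcal O_\lambda$ is empty for small and for large $\lambda$. Hence
$$\deg(I-\mathcal T_{\lambda_\pm,1},\mathcal O_{\lambda_\pm})=i(\lambda_\pm,k).$$
For $\lambda\in[\lambda_-,\lambda_+]$ no solution, trivial or not, lies on $\partial\mathcal O$. So these two degrees are equal, which contradicts the change of sign.
\end{proof}

\section{The linear problem for short waves}
The operator $K$ preserves Fourier modes in $z$, and its generalised eigenvectors for non-zero eigenvalues lie in $V$. Elements of $V$ independent of $z$ have $v_r=0$, so by \eqref{defK} $K$ vanishes on them. The elements of $V$ with frequency $q=nk$, $n\ge1$, are
$$\ve=\tau\big(-q\Psi\cos qz\;\ee_r+\Psi'\sin qz\;\ee_z\big),\qquad g=\hat g\cos qz,\qquad \tau=\frac1{r\rb},$$
with $\Psi\in H^2_0(a,b)$ and $\hat g\in H^1_0(a,b)$. From now on, integrals and norms refer to $(a,b)$, and constants do not depend on $k$.

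Put $h=1/q$, and let $N_h\hat g=\hat g-h^2r(\hat g'/r)'$, with Dirichlet conditions. Define forms on $H^2_0$ by
\begin{align*}
\mathfrak a_h(\Psi,\Phi)&=\int\Big[\big(\tau\Psi-h^2(\tau\Psi')'\big)\big(\tau\Phi-h^2(\tau\Phi')'\big)+(1+\beta)h^2\tau^2\Big(\frac{\rb'}{\rb}\Big)^2\Psi\Phi\Big]r\dd r,\\
\mathfrak b_h(\Psi,\Phi)&=\int\omega\,(N_h^{-1}\Psi)\,\Phi\,\frac{\dd r}r .
\end{align*}
On $H^1_0(D)$ the Lam\'e form equals $\|\curl\ve\|_2^2+(1+\beta)\|\dv\ve\|_2^2$. Hence $\mathfrak a_h$ is an equivalent scalar product on $H^2_0$, and $K$ maps $(\Psi,\hat g)$ to the pair $(\Psi_1,\hat g_1)$ determined by
$$\mathfrak a_h(\Psi_1,\Phi)=-2h^3\int\omega\,\hat g\,\Phi\,\frac{\dd r}r\quad\text{for all }\Phi\in H^2_0,\qquad N_h\hat g_1=2Ah\Psi .$$
Let $J_h$ be the compact operator given by $\mathfrak a_h(J_h\Psi,\Phi)=\mathfrak b_h(\Psi,\Phi)$. On this mode $K$ is block off-diagonal, and the product of its blocks is $4|A|h^4J_h$. Block elimination gives
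\begin{equation}
i(\lambda,k)=\prod_{n\ge1}\ind\big(I-4|A|\lambda^2h_n^4J_{h_n}\big),\qquad h_n=\frac1{nk},
\label{prod}
\end{equation}
and $\lambda$ is neutral exactly when one of these operators is not invertible.

The operator $J_h$ is not self-adjoint. We shall compare it with a self-adjoint problem concentrated near the maximum of $W$.

\begin{lem}\label{well}
The function $U=1-W/W_*\ge0$ vanishes at exactly one point $r_*\in[a,b]$. Moreover $U(r)/|r-r_*|^j\to c$ as $r\to r_*$, for some $j\in\{1,2\}$ and $c>0$.
\end{lem}

\begin{proof}
The maximum of $W$ is attained in the set $\{\omega>0\}$, which is an interval containing $a$. There \eqref{couette} gives
$$(\log W)'=\frac2{r^3\omega}\left(\frac{(Ar^2+B)^3}{(\gamma-1)r^2H}-B\right).$$
Since $A<0$ and $H$ is positive and increasing, the expression in parentheses has negative derivative. So $W$ has at most one critical point in this interval, and any such point is a non-degenerate maximum. The lemma follows, with $j=2$ if $W'(r_*)=0$ and $j=1$ otherwise.
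\end{proof}

Let $\alpha=2j/(j+2)$. Let $0<E_1<E_2$ be the two lowest eigenvalues of
\begin{equation}
-3\partial_x^2+c|x|^j ,
\label{model}
\end{equation}
taken on $\mathbb R$ if $a<r_*<b$, and on $(0,\infty)$ with the Dirichlet condition otherwise. This operator has compact resolvent and simple eigenvalues.

Let $S=(1-h^2\partial_r^2)^{-1}$, with Dirichlet conditions. For $f\in H^2_0$ and $y=Sf$ put
$$P_h(f)=\int\Big[2h^2f'^2+h^4f''^2+h^2y'^2+h^4y''^2+U\big(y^2+h^2y'^2\big)\Big]\dd r .$$
We denote the associated symmetric bilinear form by $P_h(f,\tilde f)$, and its eigenvalues relative to $L^2(\mathrm dr)$ by $e_1(h)\le e_2(h)\le\dots$. The next lemma is an instance of the usual semiclassical approximation at a potential well, cf.\ \cite{simon}.

\begin{lem}\label{semi}
As $h\to0$, $h^{-\alpha}e_1(h)\to E_1$ and $h^{-\alpha}e_2(h)\to E_2$.
\end{lem}

\begin{proof}
Put $r=r_*\pm\ell x$ with $\ell=h^{2/(j+2)}$, taking the minus sign only if $r_*=b$. Let $\delta=h/\ell$, so that $\delta^2=\ell^j=h^\alpha$. In the variable $x$ we have $f=y-\delta^2y_{xx}$. The numbers $h^{-\alpha}e_i(h)$ are the eigenvalues, relative to $\int f^2\dd x$, of
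\begin{equation}
\int\Big[2f_x^2+\delta^2f_{xx}^2+y_x^2+\delta^2y_{xx}^2+\ell^{-j}U\big(y^2+\delta^2y_x^2\big)\Big]\dd x .
\label{resc}
\end{equation}
By Lemma \ref{well}, $\ell^{-j}U\ge|x|^j/C$, and $\ell^{-j}U\to c|x|^j$ locally uniformly.

Fix a smooth $y$ with compact support in the limit interval, and take $f=y-\delta^2y_{xx}$. Then \eqref{resc} tends to $\int(3y_x^2+c|x|^jy^2)\dd x$. The min-max principle gives the upper bounds.

Conversely, suppose that $\int f^2\dd x$ and \eqref{resc} stay bounded as $h\to0$, and extend $f$ and $y$ by zero. Then $f-y=O(\delta)$ in $L^2$, both functions are bounded in $H^1$, and $\int|x|^jy^2\dd x$ is bounded. Along a subsequence, $f$ and $y$ converge strongly in $L^2$ to a common limit $y_0$ in the form domain of \eqref{model}. The lower limit of \eqref{resc} is at least $\int(3y_{0,x}^2+c|x|^jy_0^2)\dd x$. Applying this to linear combinations of the first two orthonormal eigenfunctions, and using min-max again, gives the lower bounds.
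\end{proof}

Let $\|f\|_*^2=P_h(f)+h^\alpha\|f\|_2^2$. We identify $\Psi$ with $f=\Psi/(\rb\sqrt r)$, and likewise $\Phi$ with $\tilde f$.

\begin{lem}\label{expand}
Let $\mu=(1+Eh^\alpha)/W_*$. As $h\to0$, uniformly for bounded $E$,
\begin{equation}
\mathfrak a_h(\Psi,\Phi)-\mu\,\mathfrak b_h(\Psi,\Phi)=P_h(f,\tilde f)-Eh^\alpha\int f\tilde f\dd r+O(h^{1/2})\|f\|_*\|\tilde f\|_* .
\label{exp}
\end{equation}
\end{lem}

\begin{proof}
We write $\simeq$ for equality up to an error as in \eqref{exp}. Since $\alpha\le1$,
$$\|f\|_2\le h^{-1/2}\|f\|_*,\qquad h\|f\|_{H^1}+h^2\|f''\|_2\le C\|f\|_* .$$
The function $\sqrt r\,(\tau\Psi-h^2(\tau\Psi')')$ equals $f-h^2f''$ plus a remainder whose $L^2$ norm is at most $Ch^2\|f\|_{H^1}\le Ch\|f\|_*$. The last term of $\mathfrak a_h$ is $O(h)\|f\|_*\|\tilde f\|_*$. Therefore
\begin{equation}
\mathfrak a_h(\Psi,\Phi)\simeq\int\big(f\tilde f+2h^2f'\tilde f'+h^4f''\tilde f''\big)\dd r .
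\label{aexp}
\end{equation}

The function $Y=(N_h^{-1}\Psi)/(\rb\sqrt r)$ satisfies $Y=Sf+h^2S(c_1Y'+c_0Y)$, with fixed smooth functions $c_0$, $c_1$. The operator $S$ is a contraction on $L^2$ and on $H^1_0$, and has norm $O(1/h)$ from $L^2$ to $H^1_0$. So for small $h$ we have $\|Y\|_{H^1}\le2\|f\|_{H^1}$, and then $\|Y-Sf\|_2\le Ch\|f\|_*$. With $y=Sf$ and $\tilde y=S\tilde f$, this gives
\begin{equation}
\frac{\mathfrak b_h(\Psi,\Phi)}{W_*}=\int(1-U)Y\tilde f\dd r\simeq\int y\tilde f\dd r-\int Uy\tilde f\dd r .
\label{bexp}
\end{equation}
Using $f=y-h^2y''$ and $\tilde f=\tilde y-h^2\tilde y''$, and integrating by parts,
\begin{align*}
\int y\tilde f\dd r&=\int f\tilde f\dd r-\int\big(h^2y'\tilde y'+h^4y''\tilde y''\big)\dd r,\\
\int Uy\tilde f\dd r&=\int U\big(y\tilde y+h^2y'\tilde y'\big)\dd r+h^2\int U'y\tilde y'\dd r .
\end{align*}
The last term is at most $Ch^2\|f\|_2\|\tilde f\|_{H^1}$, so it is $\simeq0$. We now subtract $1+Eh^\alpha$ times \eqref{bexp} from \eqref{aexp}. Apart from $\int f\tilde f$, every term multiplied by $Eh^\alpha$ is bounded by $C\|f\|_*\|\tilde f\|_*$. Since $\alpha>\frac12$, we obtain \eqref{exp}.
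\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Fix $E_1<E'<E''<E_2$. Let $E\in\{0\}\cup[E',E'']$ and $\mu=(1+Eh^\alpha)/W_*$. Consider the forms
$$\mathfrak q_0=P_h-Eh^\alpha(\cdot,\cdot)_{L^2},\qquad \mathfrak q_1=\mathfrak a_h-\mu\mathfrak b_h,\qquad \mathfrak q_s=(1-s)\mathfrak q_0+s\mathfrak q_1,\quad 0\le s\le1 .$$
Relative to the scalar product of $\|\cdot\|_*$, the form $\mathfrak q_0$ is diagonal with entries
$$\frac{e_i(h)-Eh^\alpha}{e_i(h)+h^\alpha}.$$
By Lemma \ref{semi}, for small $h$ these are bounded away from zero, uniformly in $i$, $E$ and $h$. None of them is negative if $E=0$, and exactly one is negative if $E\in[E',E'']$. By Lemma \ref{expand}, all the forms $\mathfrak q_s$ are then non-degenerate for small $h$.

The forms $\mathfrak a_h$ and $\mathfrak q_s$ have the same principal part $h^4\int f''\tilde f''$. So $\mathfrak q_s=\mathfrak a_h((I-T_s)\,\cdot,\cdot)$ for a continuous family of compact operators $T_s$, with $I-T_s$ invertible and $T_1=\mu J_h$. The operator $T_0$ is self-adjoint with respect to $\mathfrak a_h$, and the number of its eigenvalues greater than $1$ is the number of negative entries above. By homotopy,
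\begin{equation}
\ind(I-\mu J_h)=-1\qquad\text{for }E\in[E',E''].
\label{minus}
\end{equation}

For $E=0$ the same estimates give $\mathfrak a_h(\Psi,\Psi)-W_*^{-1}\mathfrak b_h(\Psi,\Psi)>0$ for $\Psi\ne0$. As $\mathfrak a_h$ is positive, this persists when $W_*^{-1}$ is replaced by any $\mu\in[0,W_*^{-1}]$. Thus for all small $h$ the operators $I-\mu J_h$ are invertible in this range, and
\begin{equation}
\ind(I-\mu J_h)=1\qquad\text{for }0\le\mu\le W_*^{-1}.
\label{plus}
\end{equation}

In the $n$-th factor of \eqref{prod} we have $\mu W_*=4|A|W_*\lambda^2/(nk)^4$. Let $k$ be large. In the first case of the theorem, \eqref{plus} applies to all factors. In the second, \eqref{minus} applies for $n=1$. For $n\ge2$ we have $\mu W_*\le(1+E''k^{-\alpha})/16<1$, so \eqref{plus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k_\lambda=(4|A|W_*)^{1/4}\lambda^{1/2}$. For $E>0$ the equation $k^4+Ek^{4-\alpha}=k_\lambda^4$ has exactly one positive root $k(E)$, and
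$$k(E)=k_\lambda-\big(\tfrac14E+o(1)\big)k_\lambda^{1-\alpha}\qquad\text{as }\lambda\to\infty .$$
Set $I_\lambda=[k(E''),k(E')]$. Since $\frac23\le\alpha\le1$, for large $\lambda$ this interval lies in $[k_0,\infty)$ and has length at least $c_*=(E''-E')/5$. Its points are $k_\lambda(1+O(\lambda^{-1/3}))$. For $k\in I_\lambda$, Theorem \ref{short} shows that $\lambda$ is not neutral and $i(\lambda,k)=-1$. Theorem \ref{crit}(i) now gives a Taylor vortex flow with wave number $k$.
\end{proof}

\end{document}
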